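\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand\conv{{}^{\scriptstyle\smallsmile}}
\newcommand\ident{1\textnormal{\rq}}
\newcommand\f[1]{{\mathfrak{#1}}}
\newcommand\RRA{\mathsf{RRA}}
\newcommand\wRRA{\mathsf{wRRA}}
\newcommand\RA{\mathsf{RA}}
\newcommand\SRa{\mathsf{SRaCA}}
\newcommand\cyl{\mathsf{c}}
\newcommand\diag{\mathsf{d}}

\begin{document}

\title[Weakly representable and finite-dimensional relation algebras]
{A non-axiomatizability theorem for weakly representable and
finite-dimensional relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relation algebra is weakly representable if it has a representation
by binary relations that need not respect sums and complements. We
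prove that the variety of these algebras has no equational basis with
finitely many variables. The same holds for the variety of relation
algebras of dimension $d+1$, even relative to that of dimension $d$,
for every $d\ge4$. In fact, no class between the representable algebras
and one of these varieties has axioms of bounded quantifier depth.
Each finite-dimensional variety does, however, have first-order axioms
with finitely many variables.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Tarski's axioms for relation algebras hold in every algebra of binary
relations under the Boolean operations, composition, converse, and
identity. They do not suffice to describe the variety $\RRA$ of
\emph{representable} relation algebras, those isomorphic to such an
algebra. Monk~\cite{monk} proved that no finite set of axioms suffices.
J\'onsson~\cite{jon91} proved that every equational basis of $\RRA$
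contains infinitely many variables, and Egrot and Hirsch~\cite{eh22}
proved that every first-order axiomatization has unbounded quantifier
depth.

One response to these theorems is to look for structural conditions
that imply representability. A subidentity atom $x$ is
\emph{measurable} if $x;1;x$ is a sum of functional elements. The
non-zero functional elements below $x;1;x$ then form a group, whose
order measures the size of $x$. Andr\'eka and Givant~\cite{ag} proved
that a relation algebra is representable when its identity is a sum of
measurable atoms with finite cyclic groups.

Another response is to ask for less than a representation.
J\'onsson~\cite{jon59} introduced \emph{weak representations}, which
are not required to respect sums and complements. The class $\wRRA$ of
weakly representable algebras is larger than $\RRA$~\cite{and94}, is not
finitely axiomatizable~\cite{hm00}, and is a variety~\cite{pecsi}.
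Maddux~\cite{mad83} introduced the varieties $\RA_d$ of relation
algebras of \emph{dimension} $d$, which correspond to proofs with $d$
variables. They form a strictly decreasing chain from $\RA_4$, the class
of all relation algebras, to their intersection $\RRA$~\cite{mad92}, and
$\RA_{d+1}$ is not finitely axiomatizable over
$\RA_d$~\cite{hh00,hh02}. A second chain is formed by the varieties
$\SRa_d\subseteq\RA_d$ of relation algebras that come from cylindric
algebras of dimension $d$.

It is natural to ask whether these concessions remove the need for
infinitely many variables. Alm~\cite{alm} observed that either $\wRRA$
has no finite-variable equational basis, or $\RRA$ has none over
$\wRRA$. Alm, Hirsch, and Maddux~\cite{ahm} proved the second
alternative. Their algebras are weakly representable, so they say
nothing about the first.

This paper proves the first alternative, and more. For every $d\ge4$,
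no class that includes $\RRA$ and is included in
\[
\wRRA\cup\SRa_5\cup\RA_{d+1}
\]
can be axiomatized by sentences of bounded quantifier depth, even
relative to $\RA_d$ (Axiomatization Theorem~\ref{T:main}). In
particular, none of $\wRRA$, $\SRa_d$, and $\RA_d$, for $d\ge5$, has a
finite-variable equational basis. The theorem contains the results of
J\'onsson, Egrot--Hirsch, Hodkinson--Mikul\'as, and Hirsch--Hodkinson
just mentioned. It also contains the theorems that no $\RA_d$ is
included in $\SRa_5$~\cite[Chapter 17]{hh02} or in $\wRRA$~\cite{hhm}.

Bounded quantifier depth cannot be replaced by a bounded number of
variables in this theorem, because $\RA_d$ has first-order axioms with
$d^2+2$ variables (Theorem~\ref{T:fo}). Hirsch and
Hodkinson~\cite[Problem 1, p.~625]{hh02} ask whether $\RRA$ itself has
first-order axioms with finitely many variables. That problem is not
settled here, and neither is its analogue for $\wRRA$.

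Two constructions are used. The first splits an atom into more parts
than a representation has room for. The method of splitting is taken
from Andr\'eka, Maddux, and N\'emeti~\cite{amn} and
Andr\'eka~\cite{and97}. The usual proof that there is no room is a
pigeonhole argument by cases, and a weak representation does not allow
cases. The new ingredient is a measurable atom whose group is a full
symmetric group. Its chain of stabilizers carries out the count with
no cases. The second construction is in the style of the rainbow
algebras of Hirsch and Hodkinson~\cite{hh02}, and borrows their red
cliques. It adds a label that is harmless as long as it stands for at
least two interchangeable atoms, but leads to a contradiction in five
points when it stands for one. As in~\cite{eh22}, the bound on
quantifier depth comes from the interchangeability of a large set of
atoms.

There are four further sections. Section~\ref{S:2} collects the
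background and proves a lemma on interchangeable atoms.
Sections~\ref{S:3} and~\ref{S:4} contain the two constructions.
Section~\ref{S:5} derives the main theorem and gives the first-order
axioms for $\RA_d$.

\section{Relation algebras}\label{S:2}

A relation algebra is an algebra $\f A=(A,+,-,;,\conv,\ident)$ that
satisfies Tarski's equations, each of which has at most three
variables. A weak representation of $\f A$ is, in particular, a
one-to-one map $h$ from $A$ to the binary relations on a set such that
\begin{equation}\label{E:weak}
h(a\cdot b)=h(a)\cap h(b),\qquad h(a;b)=h(a)\mid h(b),\qquad
h(a\conv)=h(a)^{-1},
\end{equation}
where $\mid$ is relational composition. No other property of weak
representations will be used.

The algebras constructed below are \emph{complex algebras}. Their
elements are all sets of atoms. They are specified by giving the
subidentity atoms, the converse of each atom, and the triples of atoms
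with $c\le a;b$.

\begin{df}\label{D:basis}
A \emph{network} of dimension $d$ over an atomic algebra is a matrix
$M=(M_{ij})_{i,j<d}$ of atoms such that
\[
M_{ii}\le\ident,\qquad M_{ji}=M_{ij}\conv,\qquad M_{ij}\le M_{il};M_{lj}
\]
for all $i,j,l$. A \emph{basis} of dimension $d$ is a set of such
networks with the following properties.
\begin{enumerate}
\item[(i)] Every atom is $M_{01}$ for some $M$ in the set.
\item[(ii)] If $M$ is in the set, $l\ne i,j$, and $a,b$ are atoms with
$M_{ij}\le a;b$, then the set contains a network $M'$ that agrees with
$M$ outside row and column $l$ and has $M'_{il}=a$ and $M'_{lj}=b$.
\end{enumerate}
\end{df}

For $d\ge4$, the class $\RA_d$ consists of the subalgebras of atomic
relation algebras that have a basis of dimension $d$. It is a variety,
and an algebra belongs to it if and only if its canonical extension has
such a basis (see~\cite{mad83} and \cite[Chapter 12]{hh02}). In
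particular, a finite member of $\RA_d$ has a basis itself.

The variety $\SRa_5$ consists of the algebras embeddable in the
relation algebra reduct of a cylindric algebra of dimension $5$. We
need the following consequence of the theorem that the canonical
extension of each of its members has a hyperbasis of dimension $5$
\cite[Chapters 12 and 13]{hh02}. The cylindric algebra in question is
the algebra of subsets of the hyperbasis.

\begin{lm}\label{L:ca}
If $\f A$ is in $\SRa_5$, then there are a cylindric algebra of
dimension $5$ and Boolean embeddings $a\mapsto a_{ij}$ of $\f A$ into
it, for distinct $i,j<5$, such that
\[
\cyl_l a_{ij}=a_{ij},\qquad (a\conv)_{ij}=a_{ji},\qquad
\ident_{ij}=\diag_{ij},\qquad (a;b)_{ij}=\cyl_l(a_{il}\cdot b_{lj})
\]
whenever $i,j,l$ are distinct.
\end{lm}

Write $\f A\equiv_k\f B$ if the two algebras satisfy the same sentences
of quantifier depth at most $k$. There is no restriction on the terms
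in these sentences. An equation in $k$ variables is such a sentence.
Hence, if $k\ge3$ and $\f A\equiv_k\f B$ with $\f B$ representable, then
$\f A$ is a relation algebra, and each of its subalgebras with $k$
generators is representable.

\begin{df}\label{D:family}
Let $F$ and $E$ be finite sets. A \emph{coloured family} assigns to
each non-empty set $\Gamma$ of \emph{colours} a complex algebra
$\f A(\Gamma)$ with set of atoms $F\cup(E\times\Gamma)$, subject to the
following conditions.
\begin{enumerate}
\item[(i)] The subidentity atoms form a fixed subset of $F$.
\item[(ii)] Converse is given by fixed involutions of $F$ and $E$, and
it does not change colours.
\item[(iii)] Whether $c\le a;b$ depends only on the components of the
atoms $a,b,c$ in $F$ and $E$, and on which of their colours are equal.
\end{enumerate}
\end{df}

Let $\Pi$ be a partition of $\Gamma$ into finitely many classes. Each
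permutation of $\Gamma$ that preserves every class induces an
automorphism of $\f A(\Gamma)$. The elements fixed by all these
automorphisms form a finite subalgebra $\f A[\Pi]$. Its atoms are the
members of $F$ and the sets $\{e\}\times X$, for $e$ in $E$ and $X$ in
$\Pi$. An inequality $c\le a;b$ holds for three of these atoms if and
only if it holds for some choice of atoms of $\f A(\Gamma)$ below them.
Every finite subset of $\f A(\Gamma)$ is included in some $\f A[\Pi]$.

\begin{lm}\label{L:ef}
If $\Gamma$ and $\Gamma'$ each have at least $3\cdot2^{k|E|}$ elements,
then $\f A(\Gamma)\equiv_k\f A(\Gamma')$.
\end{lm}

\begin{proof}
Call a bijection between partitions $\Pi$ of $\Gamma$ and $\Pi'$ of
$\Gamma'$ a \emph{$j$-matching} if corresponding classes either have the
same size or both have at least $3\cdot2^{j|E|}$ elements. A triple of
atoms involves at most three colours, so every $j$-matching induces an
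isomorphism from $\f A[\Pi]$ to $\f A[\Pi']$. The two trivial partitions
have a $k$-matching.

Suppose a $(j+1)$-matching is given, and let $a$ be an element of
$\f A(\Gamma)$. Divide each class $X$ of $\Pi$ into at most $2^{|E|}$
pieces, according to the value of $\{e:(e,\alpha)\le a\}$ for $\alpha$ in
$X$. Then $a$ belongs to the subalgebra of the refined partition. If the
corresponding class $X'$ has the size of $X$, divide it in the same way.
Otherwise, put $\theta=3\cdot2^{j|E|}$. Both classes have at least
$2^{|E|}\theta$ elements, so some piece of $X$ has at least $\theta$
elements. In $X'$, copy exactly the pieces with fewer than $\theta$
elements, assign $\theta$ elements to each of the other pieces, and add
what remains to one of the latter.

This produces a $j$-matching whose isomorphism extends the given one
and is defined at $a$. The same can be done for an element of
$\f A(\Gamma')$. By induction on $j$, tuples that correspond under the
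isomorphism of a $j$-matching satisfy the same formulas of depth at most
$j$.
\end{proof}

\section{Counting with a measurable atom}\label{S:3}

Fix an integer $n\ge4$, and an integer $N>n$ whose size will be
specified in Lemma~\ref{L:rep1}. Let $U$ be the disjoint union of the
following three sets:
\begin{enumerate}
\item[(i)] a set $W$ with $N$ elements;
\item[(ii)] the grid $Y=\{1,\dots,N\}\times\{1,\dots,n\}$, with $N$ rows
and $n$ columns;
\item[(iii)] the set $Z$ of permutations of $\{1,\dots,n\}$.
\end{enumerate}
Consider the group that permutes $W$, the rows, and the columns
independently. A permutation $\pi$ of the columns also acts on $Z$, by
$z\mapsto\pi\circ z$. The relations on $U$ that are invariant under this
group form a set relation algebra $\f S$, with the following atoms.

On $W$ there are the identity and diversity relations. On $Y$ there are
the identity relation $\ident_Y$ and three relations $r,s,o$. They hold
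between distinct points that are, respectively, in the same row, in the
same column, and in neither. On $Z$ there are the functions
$g_\pi=\{(z,z\circ\pi):z\in Z\}$. Thus, the identity relation on $Z$ is a
measurable atom, and its group is the symmetric group of degree $n$.
The remaining atoms are $t=W\times Y$, the relation $W\times Z$, the
relations
\[
p_i=\{(z,y):y\text{ is in column }z(i)\}\qquad(1\le i\le n),
\]
and their converses.

Put $p=p_1+\dots+p_n$. For $0\le j<n$, let $e_j$ be the sum of the
$g_\pi$ such that $\pi$ fixes $1,\dots,j$. The next lemma is read off
from these definitions.

\begin{lm}\label{L:laws}
The following hold in $\f S$.
\begin{enumerate}
\item[(i)] $r\conv=r$, \ $r;r=\ident_Y+r$, \ and \
$p_i\conv;p_i=\ident_Y+s$.
\item[(ii)] $p_i;r=p\cdot-p_i$ \ and \ $p;r=p$.
\item[(iii)] $e_j\conv=e_j$, \ $e_j;p=p$, \ and \ $e_j;p_i=p_i$ for
$i\le j$.
\item[(iv)] $e_j;p_{j+1}=p_{j+1}+\dots+p_n$.
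\end{enumerate}
\end{lm}

\begin{df}\label{D:split}
The algebra $\f A(\Gamma)$ is obtained from $\f S$ by replacing the
atoms $t$ and $t\conv$ with atoms $t_\alpha$ and $t_\alpha\conv$, for
$\alpha$ in $\Gamma$. Write $\bar a$ for the atom of $\f S$ from which an
atom $a$ comes. We declare that $c\le a;b$ if and only if
$\bar c\le\bar a;\bar b$, with one exception: the inequality fails if
one of $a,b,c$ is a subidentity atom and the other two have different
colours.
\end{df}

This is a coloured family with $|E|=2$. Lemma~\ref{L:laws} remains
valid in it. Moreover,
\begin{equation}\label{E:t}
t_\alpha\le t_\beta;r,\qquad t_\alpha\le(W\times Z);p,\qquad
t_\alpha\conv;t_\beta=r+s+o\quad\text{if }\alpha\ne\beta.
\end{equation}
In particular, by Lemma~\ref{L:laws}(i),
\begin{equation}\label{E:row}
(t_\alpha\conv;t_\beta)\cdot(r;r)=r\qquad\text{if }\alpha\ne\beta.
\end{equation}

\begin{lm}\label{L:rep1}
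If $N$ is large enough in terms of $n$, then $\f A(\Gamma)$ is
representable on $U$ whenever $2|\Gamma|\le n$.
\end{lm}

\begin{proof}
We first find a colouring $\chi\colon W\times Y\to\Gamma$ with the
following properties.
\begin{enumerate}
\item[(a)] For each $w$, the function $\chi(w,\cdot)$ takes each value at
least twice in every row and in every column.
\item[(b)] For distinct $w,w'$ and any $\alpha,\beta$, some $y$ has
$\chi(w,y)=\alpha$ and $\chi(w',y)=\beta$.
\item[(c)] For distinct $y,y'$ and any $\alpha,\beta$, at least two $w$
have $\chi(w,y)=\alpha$ and $\chi(w,y')=\beta$.
\end{enumerate}
For each $w$ and each row, choose independently and uniformly a
colouring of the row that uses every colour at least twice. Because
$2|\Gamma|\le n$, any two colours can be prescribed at any two points of
a row. Each requirement in (a) for a column, and each requirement in (b)
and (c), is therefore met if there are two successes in a certain
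sequence of $N$ independent trials, each with probability of success at
least $|\Gamma|^{-2n}$. For fixed $n$ there are $O(N^2)$ requirements,
and the probability that a given one fails is exponentially small in
$N$. So $\chi$ exists when $N$ is large.

Represent $t_\alpha$ by $\chi^{-1}(\alpha)$, represent $t_\alpha\conv$ by
its converse, and keep the other atoms. The atoms on the sides of any
triangle in $U$ satisfy Definition~\ref{D:split}. It remains to show
that if $c\le a;b$ and $(x,x')$ is in $c$, then there is a witness $x''$
with $(x,x'')$ in $a$ and $(x'',x')$ in $b$.

If $a$ or $b$ is a subidentity atom, then $x$ or $x'$ is a witness. If
neither is coloured, then a witness in $\f S$ will do. In all other
cases the witness must be in $W$ or in $Y$. A witness in $W$ is provided
by (c). For a witness in $Y$, one of $x,x'$ is in $W$, say $x$. If $x'$
is a different point of $W$, use (b). If $x'=x$, or if $x'$ is in $Z$,
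use (a). If $x'$ is in $Y$, we need a point of a given colour that is
related to $x'$ by a given one of $r,s,o$. This is also provided by (a).
\end{proof}

Fix such an $N$ from now on.

\begin{lm}\label{L:basis1}
If $d<n$, then $\f A(\Gamma)$ has a basis of dimension $d$, for every
$\Gamma$.
\end{lm}

\begin{proof}
A sequence $x_0,\dots,x_{d-1}$ in $U$ and an arbitrary colouring $\chi$
of $W\times Y$ determine a network: take $M_{ij}$ to be the atom of $\f S$
that contains $(x_i,x_j)$, coloured by $\chi$ if it is $t$ or $t\conv$.
Every atom occurs in one of these networks.

Suppose $M_{ij}\le a;b$ and $l\ne i,j$. If $a$ or $b$ is a subidentity
atom, replace $x_l$ by $x_i$ or $x_j$. If neither is coloured, replace
$x_l$ by any witness in $\f S$. Otherwise, the witnesses for $\bar a$ and
$\bar b$ in $\f S$ number at least $n-1\ge d$, because $N>n$. Replace
$x_l$ by one that differs from all the other points of the sequence, and
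change $\chi$ on the pairs that join it to $x_i$ and $x_j$ as $a$ and $b$
require. The two requirements concern the same pair only when $x_i=x_j$.
In that case $M_{ij}$ is a subidentity atom, so the colours of $a$ and
$b$ agree.
\end{proof}

In the next two lemmas, $\Gamma=\{1,\dots,n+1\}$.

\begin{lm}\label{L:weak}
No one-to-one map $h$ on $\f A(\Gamma)$ satisfies \eqref{E:weak}.
\end{lm}

\begin{proof}
Assume $h$ is such a map. It preserves order, so there is a pair
$(w,y_0)$ in $h(t_1)$ but not in $h(0)$. By \eqref{E:t}, there are points
$y_1,\dots,y_{n+1}$ with
\[
(w,y_i)\in h(t_i)\qquad\text{and}\qquad(y_i,y_0)\in h(r).
\]
It follows from \eqref{E:row} that
\begin{equation}\label{E:distinct}
(y_i,y_j)\in h(r)\qquad\text{for }1\le i<j\le n+1.
\end{equation}

We construct points $z_0,\dots,z_n$ such that
\begin{equation}\label{E:z}
(z_j,y_i)\in h(p)\ \text{ for }1\le i\le n+1,\qquad
(z_j,y_i)\in h(p_i)\ \text{ for }1\le i\le j.
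\end{equation}
By \eqref{E:t}, there is a point $z_0$ with $(z_0,y_0)$ in $h(p)$. It
satisfies \eqref{E:z}, because $p;r=p$. Suppose $z_j$ has been
constructed. By \eqref{E:distinct} and \eqref{E:z}, the pair
$(z_j,y_{j+1})$ belongs to the image of
\begin{equation}\label{E:meet}
p\cdot(p_1;r)\cdot\ldots\cdot(p_j;r).
\end{equation}
By Lemma~\ref{L:laws}(ii), this element is the sum of the $p_i$ with
$i>j$. If $j<n$, then it equals $e_j;p_{j+1}$, by
Lemma~\ref{L:laws}(iv). So there is a point $z_{j+1}$ with
\[
(z_j,z_{j+1})\in h(e_j)\qquad\text{and}\qquad
(z_{j+1},y_{j+1})\in h(p_{j+1}).
\]
The other conditions in \eqref{E:z} pass from $z_j$ to $z_{j+1}$ by
Lemma~\ref{L:laws}(iii).

For $j=n$, the element \eqref{E:meet} is zero, so $(z_n,y_{n+1})$ is in
$h(0)$. The path $w,y_{n+1},z_n,y_{n+1},y_0$ now shows that $(w,y_0)$
belongs to $h(t_{n+1};0\conv;0;r)=h(0)$. This contradicts the choice of
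the pair.
\end{proof}

\begin{lm}\label{L:notca}
The algebra $\f A(\Gamma)$ is not in $\SRa_5$.
\end{lm}

\begin{proof}
Assume that it is, and use the notation of Lemma~\ref{L:ca}. Put
$u=(t_1)_{01}\cdot p_{21}$. The second inequality in \eqref{E:t} gives
$(t_1)_{01}\le\cyl_2u$, so $u\ne0$. For $\alpha$ in $\Gamma$, for
$1\le i\le n$, and for $j=3,4$, put
\[
v^j_{\alpha i}=(t_\alpha)_{0j}\cdot r_{j1}\cdot(p_i)_{2j}.
\]
The element $v^3_{\alpha i}$ is fixed by $\cyl_4$, and $v^4_{\alpha i}$
is fixed by $\cyl_3$. Also,
$\diag_{34}\cdot v^3_{\alpha i}=\diag_{34}\cdot v^4_{\alpha i}$, by
Lemma~\ref{L:ca} and the identity law. Apply $\cyl_3\cyl_4$ to this
equation to see that $\cyl_3v^3_{\alpha i}=\cyl_4v^4_{\alpha i}$. Call
the common value $q_{\alpha i}$.

We have $t_1\le t_\alpha;r$, and $p_{21}\cdot r_{13}\le(p;r)_{23}=p_{23}$.
Therefore
\[
u\le\cyl_3\bigl((t_\alpha)_{03}\cdot r_{31}\cdot p_{21}\bigr)
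\le q_{\alpha1}+\dots+q_{\alpha n}.
\]
On the other hand, if $\alpha\ne\beta$, then
\[
v^3_{\alpha i}\cdot v^4_{\beta i}\le
\bigl((t_\alpha\conv;t_\beta)\cdot(r;r)\cdot(p_i\conv;p_i)\bigr)_{34}=0,
\]
by \eqref{E:row} and Lemma~\ref{L:laws}(i). Hence
$q_{\alpha i}\cdot q_{\beta i}
=\cyl_3\cyl_4(v^3_{\alpha i}\cdot v^4_{\beta i})=0$.

Expand the product of the $n+1$ sums $q_{\alpha1}+\dots+q_{\alpha n}$.
Every resulting term has two factors with the same index $i$, and is
therefore zero. So $u=0$, a contradiction.
\end{proof}

\begin{theorem}[Counting Theorem]\label{T:count}
For all $d\ge4$ and $k\ge3$, there is a finite algebra $\f A$ in $\RA_d$
with the following properties.
\begin{enumerate}
\item[(i)] $\f A\equiv_k\f A'$ for some set relation algebra $\f A'$ on a
finite set.
\item[(ii)] No one-to-one map on $\f A$ satisfies \eqref{E:weak}. In
particular, $\f A$ is not weakly representable.
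\item[(iii)] $\f A$ is not in $\SRa_5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=3\cdot4^k$, and choose $n>d$ with $n\ge2m$. Let $\f A$ be the
algebra with $n+1$ colours, and $\f A'$ the algebra with $m$ colours.
Part (i) holds by Lemmas~\ref{L:ef} and~\ref{L:rep1}, and it implies that
$\f A$ is a relation algebra. The remaining assertions follow from
Lemmas~\ref{L:basis1}--\ref{L:notca}.
\end{proof}

\section{Algebras of labelled graphs}\label{S:4}

The algebras of the last section were chosen to have bases of large
dimension, so another construction is needed for the varieties $\RA_d$.
Fix $d\ge4$, a non-empty set $\Gamma$ of colours, and a subset $\Delta$
of $\Gamma$, whose members are called \emph{strict}. The labels white,
black, green, and red that appear below do not count as colours.

A \emph{graph} is a complete graph in which each node has one of the
sorts $V,C,P_1,\dots,P_{d-1}$, and each edge has a label, as follows.
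\begin{enumerate}
\item[(i)] An edge within $C$ is white or black.
\item[(ii)] An edge between $P_i$ and $C$ is white or green.
\item[(iii)] An edge between $V$ and $P_i$ is white or has a colour.
\item[(iv)] An edge between $V$ and $C$ has a colour or one of the
numbers $1,\dots,d-1$.
\item[(v)] An edge between $P_i$ and $P_j$, for $i\ne j$, is white, has a
colour, or is red. A red label assigns two different \emph{marks} from
$\{1,\dots,d-2\}$ to the two ends of the edge.
\item[(vi)] An edge within $V$, or within one $P_i$, is white.
\end{enumerate}
Edges of kinds (iv) and (v) are called \emph{dependent}. In this
section, $v$ denotes a node of sort $V$, and $c,c'$ denote nodes of sort
$C$. The letters $p$ and $q$ denote nodes of sorts $P_i$ and $P_j$, where
$i\ne j$.

\begin{df}\label{D:adm}
A graph is \emph{admissible} if it has none of the following triangles.
\begin{enumerate}
\item[(T1)] $pc$ and $qc$ are green, and $pq$ is white.
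\item[(T2)] $vp$ and $vq$ are coloured, $pq$ is not white, and the three
edges do not all have the same colour.
\item[(T3)] $p$ has sort $P_i$, the edge $vp$ has colour $\alpha$, the
edge $pc$ is green, and $vc$ has neither colour $\alpha$ nor number $i$.
\item[(T4)] $cc'$ is black, and $vc$ and $vc'$ have the same strict
colour.
\item[(T5)] All three edges are red, and two of them give different
marks to their common end.
\end{enumerate}
\end{df}

The \emph{type} of an ordered pair of nodes consists of their sorts and,
if they are distinct, the label of the edge that joins them. Let
$\f B(\Gamma,\Delta)$ be the complex algebra whose atoms are the types.
The subidentity atoms are the types of pairs $(x,x)$, and converse
reverses pairs. A type is below the relative product of two others if
the three are the types of $(x,z)$, $(x,y)$, and $(y,z)$, respectively,
for some nodes $x,y,z$, not necessarily distinct, of an admissible graph.
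The algebras
\[
\f B(\Gamma)=\f B(\Gamma,\Gamma),
\]
in which all colours are strict, form a coloured family.

For a black edge $cc'$, let $K(c,c')$ be the set of nodes that are joined
to both $c$ and $c'$ by green edges. We shall use two conditions on
graphs. The first refers to a fixed colour $*$ that is not strict.
\begin{enumerate}
\item[(A)] In every set $K(c,c')$, each edge between nodes of different
sorts has colour $*$.
\item[(B)] Every set $K(c,c')$ has a marking $\mu$, with values in
$\{1,\dots,d-2\}$, such that each edge between nodes of different sorts
in the set is red and has the marks given by $\mu$.
\end{enumerate}

\begin{lm}[Extension Lemma]\label{L:ext}
Let $G$ be a finite admissible graph that either satisfies
\textnormal{(A)}, or satisfies \textnormal{(B)} and has fewer than $d$
nodes. Suppose a new node is given a sort, and labels are prescribed for
the edges that join it to one or two nodes of $G$, in such a way that
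these two or three nodes form an admissible graph. Then the other edges
at the new node can be labelled so that the whole graph is admissible
and satisfies the same condition, \textnormal{(A)} or \textnormal{(B)}.
\end{lm}

\begin{proof}
Call the edges that remain to be labelled \emph{free}. Label every free
edge that is not dependent white.

Consider a free edge $pq$, where $p$ is the new node. There are three
cases.
\begin{enumerate}
\item[(a)] If no node is joined to both $p$ and $q$ by green edges, label
$pq$ white.
\item[(b)] Suppose $p$ and $q$ both belong to a set $K(c,c')$. The
prescribed edges are then $pc$ and $pc'$. Under (A), give $pq$ the colour
$*$. Under (B), the set has at most $d-3$ old nodes, so its marking can be
extended to $p$ by a mark that has not been used. Make this extension
once, and label $pq$ red accordingly.
\item[(c)] Otherwise, one prescribed edge is green, so at most one edge
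$vp$ is coloured. Give $pq$ the colour of that edge if it exists, and any
colour if it does not.
\end{enumerate}

Next, consider a free edge $vc$. Let $S$ be the set of nodes $p$ for
which $vp$ is coloured and $pc$ is green. If $S$ is included in one sort
$P_i$, give $vc$ such a number $i$. Otherwise, $S$ contains nodes $p,q$
of different sorts. The prescribed edges must join the new node to $p$
and $q$, so $S=\{p,q\}$. Of the two triangles $pqc$ and $pqv$, one is old
and the other is prescribed, so both are admissible. By (T1) and (T2),
the edges $vp$, $vq$, and $pq$ have a common colour. Give $vc$ this
colour.

A forbidden triangle in the resulting graph must contain a free edge.
That edge must be dependent, since no forbidden triangle contains a
white edge that is not dependent. Triangles (T1) and (T3) are therefore
excluded directly by the rules.

Consider (T2), with $p$ the new node and $pq$ a free edge that is not
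white. There is a node $c$ with $pc$ and $qc$ green. The prescribed edges
are $pc$ and $vp$, so case (c) applies and $pq$ has the colour $\alpha$ of
$vp$. Let $\beta$ be the colour of $vq$. Apply (T3) to the prescribed
triangle $vpc$ and the old triangle $vqc$. The label of $vc$ is $\alpha$
or $i$, and it is also $\beta$ or $j$, where $i\ne j$. Hence
$\alpha=\beta$, and the triangle is not forbidden.

Consider (T4). One of $vc$ and $vc'$ is free and coloured, so the
prescribed edges go to nodes $p$ and $q$. The black edge is therefore
old, the new node is $v$, and both $vc$ and $vc'$ are free. It follows
that $p$ and $q$ belong to $K(c,c')$, and that $pq$ has the colour of
$vc$. This is impossible under (B). Under (A), the colour is $*$, which
is not strict.

Consider (T5). A free edge is red only in case (b), under (B). The whole
triangle then lies in $K(c,c')$, and all its marks are given by one
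marking. So it is not forbidden.

Finally, consider a set $K(c,c')$ in the new graph. If $c$ or $c'$ is the
new node, then $cc'$ is prescribed, so the set has at most one member. If
the new node belongs to the set, then (b) preserves the required
condition. In every other case the set is unchanged.
\end{proof}

\begin{lm}\label{L:rep2}
If $\Gamma$ is infinite, then $\f B(\Gamma)$ is representable.
\end{lm}

\begin{proof}
We first show that $\f B(\Gamma_0,\Delta)$ is representable when
$\Gamma_0$ is finite and $\Delta\ne\Gamma_0$. Start with a single node,
and use Lemma~\ref{L:ext} to build a chain of finite admissible graphs
that satisfy (A). By the usual enumeration of tasks, we can arrange that
the union has the following property: whenever the type of $(x,z)$ is
below a product $a;b$ of atoms, some node $y$ gives $(x,y)$ the type $a$
and $(y,z)$ the type $b$. If $a$ or $b$ is a subidentity atom, then $x$ or
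$z$ already serves. Taking $x=z$ shows that every type occurs. The map
that sends each element to the set of pairs whose types are below it is
a representation.

Now let $\Pi$ be a finite partition of $\Gamma$, and let $\Delta$ be the
set of its one-element classes. We claim that the subalgebra $\f B[\Pi]$
is isomorphic to $\f B(\Pi,\Delta)$. If a triangle coloured by classes is
forbidden, then it stays forbidden however the classes are replaced by
their members. If it is not forbidden, use the same member for equal
classes, with one exception. When $cc'$ is black and $vc,vc'$ carry the
same class, that class is not a singleton, and we use two different
members. The resulting triangle is admissible. This proves the claim.

Since $\Gamma$ is infinite, some class of $\Pi$ is not a singleton. So
every $\f B[\Pi]$ is representable, and hence so is every finitely
generated subalgebra of $\f B(\Gamma)$. The lemma follows because $\RRA$
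is a variety.
\end{proof}

\begin{lm}\label{L:dim}
The algebra $\f B(\Gamma)$ has a basis of dimension $d$, but none of
dimension $d+1$.
\end{lm}

\begin{proof}
Take the networks given by the types of sequences of $d$ nodes, with
repetitions allowed, in admissible graphs that satisfy (B). Every atom
occurs in one of them. To verify Definition~\ref{D:basis}(ii), restrict
the graph to the nodes with index other than $l$. The restriction
satisfies (B) and has fewer than $d$ nodes. If $a$ or $b$ is a
subidentity atom, repeat an existing node. Otherwise, apply
Lemma~\ref{L:ext}.

Assume now that there is a basis of dimension $d+1$. Start with a network
that contains a black edge $cc'$. Use Definition~\ref{D:basis}(ii) to
fill the other $d-1$ positions with one node of each sort $P_i$, joined
to both $c$ and $c'$ by green edges. By (T1), no edge between these $d-1$
nodes is white. If all were red, then (T5) would give each node a single
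mark, and the $d-1$ marks would be distinct. There are only $d-2$ marks,
so some edge $pq$ has a colour $\alpha$.

Because $d+1\ge5$, there is a position other than those of $c,c',p,q$.
Use Definition~\ref{D:basis}(ii) to put there a node $v$ such that $vp$
and $vq$ have colour $\alpha$. Apply (T3) to $p$ and to $q$, whose sorts
differ, to see that $vc$ has colour $\alpha$. For the same reason, $vc'$
has colour $\alpha$. All colours are strict, so this contradicts (T4).
\end{proof}

\begin{theorem}[Dimension Theorem]\label{T:dim}
For all $d\ge4$ and $k\ge3$, there is a finite algebra $\f B$ that
belongs to $\RA_d$ but not to $\RA_{d+1}$, and such that
$\f B\equiv_k\f B'$ for some representable algebra $\f B'$.
\end{theorem}

\begin{proof}
Let $\f B=\f B(\Gamma)$, where $\Gamma$ is finite and large enough for
Lemma~\ref{L:ef}, and let $\f B'=\f B(\Gamma')$, where $\Gamma'$ is
infinite. Then $\f B\equiv_k\f B'$, and $\f B'$ is representable by
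Lemma~\ref{L:rep2}. In particular, $\f B$ is a relation algebra. Apply
Lemma~\ref{L:dim}.
\end{proof}

\section{The axiomatization theorem}\label{S:5}

A set $\Sigma$ of sentences \emph{axiomatizes a class $\mathsf K$ over}
$\RA_d$ if a member of $\RA_d$ satisfies $\Sigma$ just when it belongs to
$\mathsf K$. Every axiomatization of $\mathsf K$ is, in particular, an
axiomatization over $\RA_d$.

\begin{theorem}[Axiomatization Theorem]\label{T:main}
Let $d\ge4$, and let $\mathsf K$ be a class such that
\[
\RRA\subseteq\mathsf K\subseteq\wRRA\cup\SRa_5\cup\RA_{d+1}.
\]
Then no set of first-order sentences of bounded quantifier depth
axiomatizes $\mathsf K$ over $\RA_d$. In particular, no set of equations
or universal sentences in finitely many variables does so.
\end{theorem}

\begin{proof}
Suppose $\Sigma$ is such a set, of depth at most $k$, where $k\ge3$. Take
$\f A,\f A'$ from Counting Theorem~\ref{T:count} and $\f B,\f B'$ from
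Dimension Theorem~\ref{T:dim}. Direct products preserve $\equiv_k$, since
the back-and-forth game can be played in each coordinate separately.
Thus,
\[
\f A\times\f B\equiv_k\f A'\times\f B'.
\]
The algebra on the right is representable, so it satisfies $\Sigma$. The
algebra on the left therefore satisfies $\Sigma$. It belongs to $\RA_d$,
and hence to $\mathsf K$.

However, $\f A\times\f B$ is not in $\SRa_5$, because its homomorphic
image $\f A$ is not. It is not in $\RA_{d+1}$, because its homomorphic
image $\f B$ is not. Finally, the map $a\mapsto(a,0)$ is one-to-one and
preserves $\,\cdot\,$, $\,;\,$, and $\conv$. A weak representation of the
product would therefore give a one-to-one map on $\f A$ that satisfies
\eqref{E:weak}, and there is no such map. This is a contradiction.
\end{proof}

\begin{cor}\label{C:main}
Let $d\ge4$.
\begin{enumerate}
\item[(i)] The variety $\wRRA$ has no equational basis with finitely many
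variables, even over $\RA_d$.
\item[(ii)] The same is true of $\SRa_e$, for every $e\ge5$.
\item[(iii)] The variety $\RA_{d+1}$ has no equational basis with
finitely many variables over $\RA_d$.
\end{enumerate}
\end{cor}

A first-order sentence can have large quantifier depth and few
variables, by using the same variables again. For the varieties $\RA_d$
this makes a difference. The axioms in the next proof express the network
game of~\cite[Chapter 12]{hh02}, with the variables of a discarded node
used again for its replacement.

\begin{theorem}\label{T:fo}
For each $d\ge4$, the variety $\RA_d$ is axiomatized by first-order
sentences in $d^2+2$ variables.
\end{theorem}

\begin{proof}
Use a matrix $X=(x_{ij})_{i,j<d}$ of variables and two further variables
$y,z$. Let $\varphi_0(X)$ be the conjunction of the formulas
\[
x_{ii}\le\ident,\qquad x_{ij}\cdot x_{ji}\conv\ne0,\qquad
x_{ij}\cdot(x_{il};x_{lj})\ne0,
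\]
for all $i,j,l$. Let $\varphi_{k+1}(X)$ be the conjunction of
$\varphi_k$, the formulas
\begin{equation}\label{E:split}
\forall y\,\exists z\,\bigl((z=x_{ij}\cdot y\ \vee\ z=x_{ij}\cdot-y)
\wedge\exists x_{ij}\,(x_{ij}=z\wedge\varphi_k)\bigr)
\end{equation}
for all $i,j$, and the formulas
\begin{equation}\label{E:wit}
\forall y\,\forall z\,\bigl(x_{ij}\le y;z\ \to\
\exists X_l\,(x_{il}=y\wedge x_{lj}=z\wedge\varphi_k)\bigr)
\end{equation}
for all $i,j$ and $l\ne i,j$. Here $\exists X_l$ quantifies the variables
in row and column $l$. The axioms are those of relation algebras,
together with
\begin{equation}\label{E:start}
\forall y\,\bigl(y\ne0\ \to\ \exists X\,(x_{01}=y\wedge\varphi_k)\bigr)
\qquad(k=0,1,2,\dots).
\end{equation}

Suppose first that $\f A$ is a subalgebra of an atomic relation algebra
with a basis of dimension $d$. Consider the matrices over $\f A$ that have
diagonal entries below $\ident$ and lie entrywise above some network in
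the basis. They all satisfy every $\varphi_k$, by induction on $k$. For
\eqref{E:split}, choose the part that is above the atom $M_{ij}$. For
\eqref{E:wit}, choose atoms $a\le y$ and $b\le z$ with $M_{ij}\le a;b$,
apply Definition~\ref{D:basis}(ii), and fill the remaining entries of row
and column $l$ with $\ident$ on the diagonal and $1$ elsewhere. The
sentences \eqref{E:start} now follow from Definition~\ref{D:basis}(i).

Conversely, suppose $\f A$ satisfies the axioms. Since $\RA_d$ is closed
under subalgebras, we may assume that $\f A$ is $\omega$-saturated. Let
$\mathcal G$ be the set of matrices that satisfy every $\varphi_k$. By
saturation, \eqref{E:start} holds with membership in $\mathcal G$ in place
of $\varphi_k$, and so do \eqref{E:split} and \eqref{E:wit} for $X$ in
$\mathcal G$.

A matrix $M$ of ultrafilters \emph{contains} $X$ if $x_{ij}$ is in
$M_{ij}$ for all $i,j$. Let $\mathcal B$ be the set of those $M$ such that
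every matrix contained in $M$ lies above a member of $\mathcal G$. This is
a closed subset of a power of the Stone space of $\f A$. By $\varphi_0$,
its members are networks over the canonical extension of $\f A$.

Every $X$ in $\mathcal G$ is contained in a member of $\mathcal B$.
Indeed, for each finite partition of $1$, repeated use of \eqref{E:split}
gives a member of $\mathcal G$ below $X$ each of whose entries lies within
a part. Choose a matrix of ultrafilters that contains it. Any cluster
point of these choices, as the partitions become finer, contains $X$ and
belongs to $\mathcal B$.

Condition (i) of Definition~\ref{D:basis} for $\mathcal B$ now follows
from \eqref{E:start} and compactness. For condition (ii), let $M$ be in
$\mathcal B$, and let $a,b$ be ultrafilters with $M_{ij}\le a;b$. Take
any $X$ contained in $M$, any $y$ in $a$, and any $z$ in $b$. Since $y;z$
is in $M_{ij}$, there is an $X'\le X$ in $\mathcal G$ with
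$x'_{ij}\le y;z$. By \eqref{E:wit} and the preceding paragraph, some $M'$
in $\mathcal B$ contains the entries of $X$ outside row and column $l$,
and has $y$ in $M'_{il}$ and $z$ in $M'_{lj}$. As $X,y,z$ vary, these
closed conditions on $M'$ have the finite intersection property.
Compactness gives the required network. Thus, the canonical extension of
$\f A$ has a basis of dimension $d$, and $\f A$ belongs to $\RA_d$.
\end{proof}

For each $d\ge5$, then, $\RA_d$ has a first-order axiomatization with
finitely many variables, but no equational one. The bound in
Theorem~\ref{T:fo} grows with $d$, so it gives no bound for the
intersection $\RRA$.

\begin{thebibliography}{99}

\bibitem{alm} J.~F. Alm, \emph{On the equational complexity of RRA},
Algebra Universalis \textbf{68} (2012), 321--324.

\bibitem{ahm} J.~F. Alm, R.~Hirsch, and R.~D. Maddux, \emph{There is no
finite-variable equational axiomatization of representable relation
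algebras over weakly representable relation algebras}, Rev. Symb. Log.
\textbf{9} (2016), 511--521.

\bibitem{and94} H.~Andr\'eka, \emph{Weakly representable but not
representable relation algebras}, Algebra Universalis \textbf{32} (1994),
31--43.

\bibitem{and97} H.~Andr\'eka, \emph{Complexity of equations valid in
algebras of relations, Part I}, Ann. Pure Appl. Logic \textbf{89} (1997),
149--209.

\bibitem{ag} H.~Andr\'eka and S.~Givant, \emph{A representation theorem
for measurable relation algebras with cyclic groups}, arXiv:1804.02534.

\bibitem{amn} H.~Andr\'eka, R.~D. Maddux, and I.~N\'emeti,
\emph{Splitting in relation algebras}, Proc. Amer. Math. Soc.
\textbf{111} (1991), 1085--1093.

\bibitem{eh22} R.~Egrot and R.~Hirsch, \emph{First-order axiomatisations
of representable relation algebras need formulas of unbounded quantifier
depth}, J. Symb. Log. \textbf{87} (2022), 1283--1300.

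\bibitem{hh00} R.~Hirsch and I.~Hodkinson, \emph{Relation algebras with
$n$-dimensional relational bases}, Ann. Pure Appl. Logic \textbf{101}
(2000), 227--274.

\bibitem{hh02} R.~Hirsch and I.~Hodkinson, \emph{Relation algebras by
games}, North-Holland, Amsterdam, 2002.\bibitem{hhm} R.~Hirsch, I.~Hodkinson, and R.~D. Maddux, \emph{Weak
representations of relation algebras and relational bases}, J. Symb. Log.
\textbf{76} (2011), 870--882.

\bibitem{hm00} I.~Hodkinson and Sz.~Mikul\'as, \emph{Axiomatizability of
reducts of algebras of relations}, Algebra Universalis \textbf{43}
(2000), 127--156.

\bibitem{jon59} B.~J\'onsson, \emph{Representation of modular lattices
and of relation algebras}, Trans. Amer. Math. Soc. \textbf{92} (1959),
449--464.

\bibitem{jon91} B.~J\'onsson, \emph{The theory of binary relations},
Algebraic logic, Colloq. Math. Soc. J\'anos Bolyai \textbf{54},
North-Holland, Amsterdam, 1991, 245--292.

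\bibitem{mad83} R.~D. Maddux, \emph{A sequent calculus for relation
algebras}, Ann. Pure Appl. Logic \textbf{25} (1983), 73--101.

\bibitem{mad92} R.~D. Maddux, \emph{Relation algebras of every
dimension}, J. Symb. Log. \textbf{57} (1992), 1213--1229.

\bibitem{monk} J.~D. Monk, \emph{On representable relation algebras},
Michigan Math. J. \textbf{11} (1964), 207--210.

\bibitem{pecsi} B.~P\'ecsi, \emph{Weakly representable relation algebras
form a variety}, Algebra Universalis \textbf{60} (2009), 369--380.

\end{thebibliography}

\end{document}
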